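\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\complexes}{\mathbb{C}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\nonnegativereals}{\mathbb{R}_{\ge 0}}
\newcommand{\tropicalreals}{\mathbb{TR}}
\newcommand{\graphs}{\mathcal{G}}
\newcommand{\ncgraphs}{\mathcal{N}}
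\newcommand{\hybrid}{\mathcal{A}}
\newcommand{\noiseless}[1]{\mathcal{I}_{#1}}
\newcommand{\projectiverank}{\xi_{\mathrm{f}}}
\newcommand{\cliquecover}{\overline{\chi}_{\mathrm{f}}}
\newcommand{\haemers}[1]{\mathcal{H}_{\mathrm{f}}^{#1}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\mean}{\mathbb{E}}

\title{Admissible exponents in the asymptotic spectrum of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zero-error communication over classical channels is governed by the asymptotic spectrum of graphs, and over quantum channels by its analogue for noncommutative graphs. When a point of the former extends to the latter, the extension assigns a value $d^\beta$ to the noiseless quantum channel of dimension $d$, and $\beta$ is called an admissible exponent of the point. We determine which points extend and with which exponents: $\beta$ is admissible precisely when the point is bounded by the $\beta$th power of the orthogonal rank.

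We construct a family of spectral points, running from the projective rank to the fractional clique cover number, which realizes every interval $[\alpha,\infty)$ with $\alpha\ge 1$ as a set of admissible exponents. We show that a fractional Haemers bound extends if and only if its field has characteristic zero, and give an explicit extension of the projective rank. As an application, we characterize zero-error simulation between classical channels assisted by noiseless qubits.
\end{abstract}

\section{Introduction}

Shannon observed that the zero-error capacity of a classical channel depends only on its confusability graph, and measures the growth of the independence number under strong powers \cite{shannon1956}. Building on Strassen's theory of asymptotic spectra \cite{strassen1988}, Zuiddam proved that the Shannon capacity is the pointwise minimum of the graph parameters that are normalized, additive, multiplicative, and monotone under cohomomorphisms \cite{zuiddam2019}. These parameters form the \emph{asymptotic spectrum of graphs}. They include the Lov\'asz number \cite{lovasz1979}, the fractional clique cover number, the fractional Haemers bounds \cite{haemers1979,blasiak2013,bukh2019}, and the projective rank \cite{mancinska2016,cubitt2014}. Further points can be obtained from these using a convex structure on the spectrum \cite{vrana2021probabilistic}.

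For a quantum channel, the role of the confusability graph is played by an operator system, called a \emph{noncommutative graph} in this context \cite{duan2013}. Noncommutative graphs form a preordered semiring that contains the semiring of graphs \cite{stahlke2016,li2021}. The main new feature is the noiseless quantum channel $\noiseless{d}$ of dimension $d$, which no classical channel can simulate when $d\ge 2$. Consequently, the normalization of a spectral point does not fix its value on $\noiseless{d}$. This value is $d^\beta$ for some $\beta\ge 1$, the \emph{exponent} of the point, which we can think of as the price of a qubit measured in bits. For instance, the quantum Lov\'asz number of Duan, Severini, and Winter has exponent $2$ \cite{duan2013}.

The problem of extending a point of the asymptotic spectrum of graphs to noncommutative graphs was introduced by Vrana \cite{vrana2022noncommutative}. He proved that the exponents of the extensions of a given point, its \emph{admissible exponents}, form either the empty set or an unbounded subinterval of $[1,\infty)$. He also showed that this set is $[1,\infty)$ for the Lov\'asz number, the projective rank, and the complex fractional Haemers bound, and that it is empty for the fractional clique cover number. This raises the questions of how to recognize the points that extend, where the interval begins, and whether anything between the two extreme cases occurs. As far as we know, these questions have remained open, as has the existence of extensions of the fractional Haemers bounds in positive characteristic. The present paper answers them.

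\subsection{Results}

Let $\xi(G)$ be the smallest dimension in which the vertices of $G$ can be represented by nonzero complex vectors, with distinct nonadjacent vertices represented by orthogonal ones. Since $\noiseless{\xi(G)}$ can simulate $G$, a spectral point $f$ with admissible exponent $\beta$ must satisfy $f\le\xi^\beta$. Our starting point is that this inequality is the only obstruction.
\begin{itemize}
\item We prove that the set of admissible exponents of $f$ is $[\tau(f),\infty)$, where
\begin{equation*}
\tau(f)=\sup_{G:\,\xi(G)\ge 2}\frac{\log f(G)}{\log\xi(G)}\in[1,\infty].
\end{equation*}
In particular, $f$ extends if and only if it is bounded by a polynomial in $\xi$.
(\cref{sec:exponents})

\item For every $\alpha\ge 1$ we define a graph parameter $\pi_\alpha$ by a covering problem, and show that it belongs to the asymptotic spectrum. The parameter $\pi_1$ is the projective rank, and $\pi_\alpha$ tends to the fractional clique cover number as $\alpha\to\infty$.
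(\cref{sec:family})

\item We show that $\tau(\pi_\alpha)=\alpha$. Thus the sets of admissible exponents that occur are exactly the empty set and the intervals $[\alpha,\infty)$ with $\alpha\ge 1$. We also find that $\tau$ is $1$ for the fractional Haemers bounds in characteristic zero, and $\infty$ in every positive characteristic.
(\cref{sec:hadamard})

\item The extensions above are obtained by a nonconstructive argument. For the projective rank we give a formula for an extension, of exponent $2$, which is monotone even under entanglement-assisted cohomomorphisms. We do not have formulas for the other exponents.
(\cref{sec:explicit})

\item We characterize the rates of zero-error simulation between classical channels with the help of noiseless qubits, in terms of the asymptotic spectrum of graphs and the function $\tau$. It follows that a sublinear number of qubits does not reduce the classical rate needed for simulating a graph.
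(\cref{sec:applications})
\end{itemize}

\subsection{Preliminaries}

Logarithms are to base $2$, and all Hilbert spaces are complex and finite dimensional. A sequence $(k_n)_{n\in\naturals}$ of natural numbers is \emph{sublinear} if $k_n/n\to 0$.

\paragraph{Preordered semirings.}
A \emph{preordered semiring} is a commutative semiring with a preorder such that $a\le b$ implies $a+c\le b+c$ and $ac\le bc$. We write $\Hom(\mathcal{S},\mathcal{T})$ for the set of monotone semiring homomorphisms between preordered semirings. The tropical semiring $\tropicalreals$ is the set $\nonnegativereals$ with the usual order and multiplication, and with the maximum as addition. A nonzero element $u\ge 1$ is \emph{power universal} if for all nonzero $a\le b$ there is a $k\in\naturals$ such that $b\le u^ka$.

\begin{theorem}[Fritz, {\cite[Theorem 7.15]{fritz2023}}]\label{thm:fritz}
Let $\mathcal{S}$ be a preordered semiring with $0\le 1$ and a power universal element $u$, and let $a,b\in\mathcal{S}$ be nonzero. There is a sublinear sequence $(k_n)_{n\in\naturals}$ with $a^n\le u^{k_n}b^n$ for all $n$ if and only if $\psi(a)\le\psi(b)$ for all $\psi\in\Hom(\mathcal{S},\nonnegativereals)\cup\Hom(\mathcal{S},\tropicalreals)$.
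\end{theorem}

To deal with real rates in \cref{sec:applications}, we use the following special case of the extension of this theorem to approximately geometric sequences.

\begin{theorem}[Vrana, {\cite[Corollary 4.3 and Section 5.1]{vrana2026}}]\label{thm:realrates}
Let $\mathcal{S}$ and $u$ be as above, let $a,b,c\in\mathcal{S}$ be nonzero, and let $r,s,t\ge 0$. There is a sublinear sequence $(k_n)_{n\in\naturals}$ with $a^{\lfloor rn\rfloor}\le u^{k_n}b^{\lfloor sn\rfloor}c^{\lfloor tn\rfloor}$ for all $n$ if and only if $\psi(a)^r\le\psi(b)^s\psi(c)^t$ for all $\psi\in\Hom(\mathcal{S},\nonnegativereals)\cup\Hom(\mathcal{S},\tropicalreals)$.
\end{theorem}

\paragraph{Graphs.}
Graphs are finite, simple, and undirected. We write $x\simeq x'$ if the vertices $x$ and $x'$ are equal or adjacent. A \emph{cohomomorphism} from $G$ to $H$ is a map $\varphi:V(G)\to V(H)$ such that $\varphi(x)\simeq\varphi(x')$ implies $x\simeq x'$, and $G\le H$ means that such a map exists. With the disjoint union $\sqcup$ and the strong product $\boxtimes$, the isomorphism classes of graphs form a preordered semiring $\graphs$, in which the natural number $n$ is the edgeless graph $\overline{K_n}$. The \emph{asymptotic spectrum of graphs} is $\Delta(\graphs)=\Hom(\graphs,\nonnegativereals)$.

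A \emph{subspace representation} of $G$ in $\complexes^D$, where $D\ge 1$, is a family of subspaces $(W_x)_{x\in V(G)}$ such that $W_x\perp W_{x'}$ whenever $x\not\simeq x'$. We allow $W_x=0$. For a nonempty graph $G$ we use the following parameters, all of which are set to $0$ on the graph with no vertices.
\begin{enumerate}
\item The \emph{orthogonal rank} $\xi(G)$ is the least $D$ for which there is a subspace representation with $\dim W_x=1$ for all $x$.
\item The \emph{projective rank} $\projectiverank(G)$ is the infimum of $D/d$ over the subspace representations with $\dim W_x\ge d\ge 1$ for all $x$.
\item The \emph{fractional clique cover number} $\cliquecover(G)$ is the least total weight of a nonnegative weighting of the cliques in which the cliques through any vertex have total weight at least $1$.
\item For a field $\field$, the \emph{fractional Haemers bound} $\haemers{\field}(G)$ is the infimum of $(\rank M)/d$ over $d\ge 1$ and block matrices $M=(M_{xx'})_{x,x'\in V(G)}$ over $\field$ with $d\times d$ blocks, such that $M_{xx}=I$, and $M_{xx'}=0$ whenever $x\not\simeq x'$.
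\end{enumerate}
In much of the literature, the first two names refer to the same parameters of the complement. The parameters $\projectiverank$, $\cliquecover$, $\haemers{\field}$, and the Lov\'asz number $\vartheta$ belong to $\Delta(\graphs)$, and $\cliquecover$ is the largest element of $\Delta(\graphs)$ \cite{zuiddam2019}.

\paragraph{Noncommutative graphs.}
A \emph{noncommutative graph} on a Hilbert space $\mathcal{H}_S$ is a subspace $S\subseteq\End(\mathcal{H}_S)$ that contains the identity and is closed under adjoints. We write $T\le S$ if there are finitely many linear maps $E_i:\mathcal{H}_T\to\mathcal{H}_S$, called \emph{Kraus operators}, such that
\begin{equation}
\sum_iE_i^*E_i=I\qquad\text{and}\qquad E_i^*SE_j\subseteq T\quad\text{for all $i,j$}.
\end{equation}
The sum $S\oplus T$ consists of the block diagonal operators with blocks in $S$ and $T$, and the product is $S\otimes T$. The unitary equivalence classes, including that of the zero space, form a preordered semiring $\ncgraphs$ with $0\le 1$. Sending a graph $G$ to
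\begin{equation}
\linspan\{\ket{x}\bra{x'}:x\simeq x'\}\subseteq\End(\complexes^{V(G)})
\end{equation}
is a semiring homomorphism and an order embedding \cite{stahlke2016,li2021}. We use it to regard $\graphs$ as a subsemiring of $\ncgraphs$.

Let $\noiseless{d}=\complexes I\subseteq\End(\complexes^d)$. Then $\noiseless{d}\otimes\noiseless{d'}=\noiseless{dd'}$, and $\noiseless{d}\le\noiseless{d'}$ when $d\le d'$. Every nonzero $S$ satisfies $1\le S\le\noiseless{\dim\mathcal{H}_S}$, with a unit vector and the identity as the respective Kraus operators. In particular, $u=\noiseless{2}$ is power universal.

\paragraph{Fourier analysis on the cube.}
A function $g$ from $\{\pm1\}^n$ to a Hilbert space has an expansion $g(x)=\sum_{A\subseteq[n]}\hat{g}(A)\prod_{i\in A}x_i$. Its weight at level $k$ is $w_k(g)=\sum_{\lvert A\rvert=k}\norm{\hat{g}(A)}^2$. Expectations are with respect to the uniform distribution. For $1<p\le 2$, the hypercontractive inequality states that
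\begin{equation}\label{eq:hypercontractivity}
\sum_{k=0}^n(p-1)^kw_k(g)\le\left(\mean\norm{g(x)}^p\right)^{2/p}.
\end{equation}
For real-valued functions this is Bonami's theorem \cite{bonami1970} (see \cite[Chapter 9]{odonnell2014}). The general case follows by applying it to the coordinates $g_j$ in a real orthonormal basis, since $\sum_j(\mean\lvert g_j\rvert^p)^{2/p}\le(\mean(\sum_jg_j^2)^{p/2})^{2/p}$ by Minkowski's inequality.

\section{Admissible exponents}\label{sec:exponents}

Let $\phi\in\Hom(\ncgraphs,\nonnegativereals)$ and $\beta=\log\phi(\noiseless{2})$. Comparing powers of $\noiseless{d}$ with powers of $\noiseless{2}$ shows that $\phi(\noiseless{d})=d^\beta$ for all $d\ge 1$, and $\overline{K_2}\le\noiseless{2}$ shows that $\beta\ge 1$. We call $\beta$ the \emph{exponent} of $\phi$.

\begin{definition}
A real number $\beta$ is an \emph{admissible exponent} of $f\in\Delta(\graphs)$ if $f$ is the restriction of some $\phi\in\Hom(\ncgraphs,\nonnegativereals)$ with exponent $\beta$. The \emph{threshold} of $f$ is
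\begin{equation}
\tau(f)=\sup_{G:\,\xi(G)\ge 2}\frac{\log f(G)}{\log\xi(G)}.
\end{equation}
\end{definition}
Taking $G=\overline{K_2}$ gives $\tau(f)\ge 1$. The graphs with $\xi(G)=1$ are the nonempty complete graphs, on which $f$ is $1$. Therefore $\beta\ge\tau(f)$ holds if and only if $f(G)\le\xi(G)^\beta$ for all $G$.

Following \cite{vrana2022noncommutative}, we first extend $f$ to the subsemiring $\hybrid\subseteq\ncgraphs$ generated by the graphs and the $\noiseless{d}$. Its elements are the finite sums $\bigoplus_dG_d\otimes\noiseless{d}$, so there is only one candidate for each exponent, and the issue is whether it is monotone. We check this for increasingly general inequalities. The first step replaces a noiseless quantum channel on the larger side by a graph.

\begin{lemma}\label{lem:graphforchannel}
Let $G$ and $H$ be graphs and $d\ge 1$.
\begin{enumerate}
\item\label{it:orthogonalrank} If $\xi(G)\le d$, then $G\le\noiseless{d}$.
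\item\label{it:replace} If $G\le H\otimes\noiseless{d}$, then there is a graph $O$ with $\xi(O)\le d$ and $G\le H\boxtimes O$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:orthogonalrank}: Let $v_x\in\complexes^d$ be unit vectors that are orthogonal whenever $x\not\simeq x'$. The operators $E_x=\ket{v_x}\bra{x}$ satisfy $\sum_xE_x^*E_x=I$, and $E_x^*E_{x'}=\langle v_x,v_{x'}\rangle\ket{x}\bra{x'}$ belongs to the noncommutative graph of $G$.

\ref{it:replace}: Let $(E_i)_i$ be Kraus operators for the inequality. For each $x\in V(G)$, choose an index $i(x)$ and a vertex $y(x)\in V(H)$ such that
\begin{equation}
v_x=(\bra{y(x)}\otimes I)E_{i(x)}\ket{x}\in\complexes^d
\end{equation}
is nonzero. Let $O$ be the graph on $V(G)$ in which distinct vertices $x,x'$ are adjacent when $\langle v_x,v_{x'}\rangle\neq 0$. Then $\xi(O)\le d$. If $x\not\simeq x'$ in $G$ and $y(x)\simeq y(x')$ in $H$, then
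\begin{equation}
\langle v_x,v_{x'}\rangle=\bra{x}E_{i(x)}^*\left(\ket{y(x)}\bra{y(x')}\otimes I\right)E_{i(x')}\ket{x'}=0,
\end{equation}
so $x\not\simeq x'$ in $O$. This means that $x\mapsto(y(x),x)$ is a cohomomorphism from $G$ to $H\boxtimes O$.
\end{proof}

Next we allow noiseless quantum channels on both sides. The one on the smaller side can be reused as a catalyst, so that it is paid for only once. This is the usual cancellation argument for asymptotic preorders \cite{strassen1988}.

\begin{lemma}\label{lem:monomials}
Let $f\in\Delta(\graphs)$ and let $\beta\ge\tau(f)$ be finite. If $G\otimes\noiseless{a}\le H\otimes\noiseless{b}$, then $f(G)a^\beta\le f(H)b^\beta$.
\end{lemma}
\begin{proof}
We may assume that $G$ is nonempty. Let $(E_i)_i$ be Kraus operators, and choose $i$, $x$, $y$ such that $V=(\bra{y}\otimes I)E_i(\ket{x}\otimes I)$ is nonzero. Since $E_i^*(\ket{y}\bra{y}\otimes I)E_i\in G\otimes\noiseless{a}$, the operator $V^*V$ is a multiple of the identity. Thus $V:\complexes^a\to\complexes^b$ is injective, and $a\le b$.

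Let $c=\lceil b/a\rceil\le 2b/a$. Then $G\otimes\noiseless{a}\le(H\otimes\noiseless{c})\otimes\noiseless{a}$. Using this inequality $n$ times, we get
\begin{equation}
G^{\boxtimes n}\le G^{\boxtimes n}\otimes\noiseless{a}\le(H\otimes\noiseless{c})^{\otimes n}\otimes\noiseless{a}=H^{\boxtimes n}\otimes\noiseless{ac^n}.
\end{equation}
By \cref{lem:graphforchannel}, there is a graph $O_n$ with $\xi(O_n)\le ac^n$ and $G^{\boxtimes n}\le H^{\boxtimes n}\boxtimes O_n$, hence
\begin{equation}
f(G)^n\le f(H)^nf(O_n)\le f(H)^n(ac^n)^\beta.
\end{equation}
Taking $n$th roots and letting $n\to\infty$ gives $f(G)\le f(H)(2b/a)^\beta$. We apply this conclusion to the $k$th power of the assumed inequality to obtain $f(G)^k\le 2^\beta f(H)^k(b/a)^{\beta k}$. The claim follows as $k\to\infty$.
\end{proof}

\begin{proposition}\label{prop:hybrid}
Let $f\in\Delta(\graphs)$ and let $\beta\ge\tau(f)$ be finite. Then
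\begin{equation}\label{eq:hybridextension}
\bigoplus_dG_d\otimes\noiseless{d}\mapsto\sum_df(G_d)d^\beta
\end{equation}
is a well-defined monotone homomorphism $\hybrid\to\nonnegativereals$.
\end{proposition}
\begin{proof}
Let $T=\bigoplus_aG_a\otimes\noiseless{a}$ and $S=\bigoplus_bH_b\otimes\noiseless{b}$, and suppose that $T\le S$. We prove that
\begin{equation}\label{eq:hybridmonotone}
\sum_af(G_a)a^\beta\le\sum_bf(H_b)b^\beta.
\end{equation}
This shows both that the map is well defined and that it is monotone. Additivity and multiplicativity are then clear from the formula.

Suppose first that $S=H\otimes\noiseless{b}$ has a single summand, and let $m$ be the number of summands of $T$. Expanding $T^{\otimes n}$ and collecting the terms with equal dimension, we get $T^{\otimes n}=\bigoplus_{d}L_d\otimes\noiseless{d}$ with at most $(n+1)^m$ summands, where the graphs $L_d$ satisfy
\begin{equation}
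\sum_df(L_d)d^\beta=\Bigl(\sum_af(G_a)a^\beta\Bigr)^n.
\end{equation}
Each summand satisfies $L_d\otimes\noiseless{d}\le T^{\otimes n}\le H^{\boxtimes n}\otimes\noiseless{b^n}$. By \cref{lem:monomials}, the left hand side is at most $(n+1)^m(f(H)b^\beta)^n$, which gives \eqref{eq:hybridmonotone} as $n\to\infty$.

In the general case, let $(E_i)_i$ be Kraus operators. For a vertex $x$ of $G_a$, let $P_x=\ket{x}\bra{x}\otimes I\in T$, and let $Q_b\in S$ be the projection onto the $b$th summand. For each $x$, choose $i(x)$ and $b(x)$ such that $F_x=Q_{b(x)}E_{i(x)}P_x$ is nonzero. The operator $F_x^*F_x$ lies in $P_xTP_x=\complexes P_x$, so after rescaling $F_x$ we may assume that $F_x^*F_x=P_x$. Moreover,
\begin{equation}
F_x^*SF_{x'}\subseteq P_xTP_{x'}\subseteq T
\end{equation}
for all $x,x'$. Let $G_{a,b}$ be the subgraph of $G_a$ induced on the vertices with $b(x)=b$. For each $b$, the operators $F_x$ with $b(x)=b$ are then Kraus operators for
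\begin{equation}
\bigoplus_aG_{a,b}\otimes\noiseless{a}\le H_b\otimes\noiseless{b}.
\end{equation}
By the first case, $\sum_af(G_{a,b})a^\beta\le f(H_b)b^\beta$. The identity on the vertices is a cohomomorphism from $G_a$ to $\bigsqcup_bG_{a,b}$, therefore $f(G_a)\le\sum_bf(G_{a,b})$. Summing over $b$ gives \eqref{eq:hybridmonotone}.
\end{proof}

The passage from $\hybrid$ to $\ncgraphs$ is an instance of a general extension principle \cite{vrana2022generalization,vrana2022noncommutative}. We include a derivation from \cref{thm:fritz}.

\begin{lemma}\label{lem:extension}
Every $\phi\in\Hom(\hybrid,\nonnegativereals)$ is the restriction of an element of $\Hom(\ncgraphs,\nonnegativereals)$.
\end{lemma}
\begin{proof}
Suppose that $\phi$ has no extension. The set of $\psi\in\Hom(\ncgraphs,\nonnegativereals)$ with $\psi(u)\le\phi(u)+1$ is compact in the topology of pointwise convergence, because each element of $\ncgraphs$ is bounded by a power of $u$. Each such $\psi$ differs from $\phi$ on some nonzero element of $\hybrid$. By compactness, there are nonzero elements $a_1=u,a_2,\dots,a_k\in\hybrid$ and $0<\epsilon\le 1$ such that
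\begin{equation}
\sum_{i=1}^k(\psi(a_i)-\phi(a_i))^2\ge\epsilon^2
\end{equation}
for all $\psi$ in this set. For the remaining $\psi\in\Hom(\ncgraphs,\nonnegativereals)$, the same inequality follows from the first term alone.

Choose $N\in\naturals$ with $N\epsilon\ge\sqrt{k}+\sqrt{k+1}$, and let $m_i=\lfloor N\phi(a_i)\rfloor$. Then $\sum_i(N\phi(a_i)-m_i)^2\le k$. By the triangle inequality, $\sum_i(N\psi(a_i)-m_i)^2\ge k+1$ for all $\psi\in\Hom(\ncgraphs,\nonnegativereals)$. Consider the following elements of $\hybrid$, written in semiring notation:
\begin{equation}
s=k+1+\sum_{i=1}^k2Nm_ia_i,\qquad t=\sum_{i=1}^k\left(N^2a_i^2+m_i^2\right).
\end{equation}
The preceding inequalities say that $\phi(s)>\phi(t)$, and that $\psi(s)\le\psi(t)$ for all $\psi\in\Hom(\ncgraphs,\nonnegativereals)$. If $\psi\in\Hom(\ncgraphs,\tropicalreals)$, then $\psi$ is $1$ on the positive integers and $\psi(a_i)\ge 1$, so $\psi(s)\le\max_i\psi(a_i)\le\max_i\psi(a_i)^2\le\psi(t)$ as well.

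By \cref{thm:fritz}, $s^n\le u^{k_n}t^n$ for a sublinear sequence $(k_n)_{n\in\naturals}$. Both sides lie in $\hybrid$. Applying $\phi$ and taking $n$th roots leads to $\phi(s)\le\phi(t)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $f\in\Delta(\graphs)$. A real number $\beta$ is an admissible exponent of $f$ if and only if $\beta\ge\tau(f)$, i.e., if and only if $f(G)\le\xi(G)^\beta$ for every graph $G$.
\end{theorem}
\begin{proof}
If $\phi$ is an extension with exponent $\beta$, then $f(G)\le\phi(\noiseless{\xi(G)})=\xi(G)^\beta$ for every nonempty $G$ by \cref{lem:graphforchannel}. Conversely, if $\beta\ge\tau(f)$, then the map \eqref{eq:hybridextension} is a monotone homomorphism by \cref{prop:hybrid}, and it extends to $\ncgraphs$ by \cref{lem:extension}. The extension restricts to $f$ and has exponent $\beta$.
\end{proof}

\begin{example}
The parameters $\vartheta$, $\projectiverank$, and $\haemers{\complexes}$ are bounded by $\xi$, so their threshold is $1$. This recovers the positive examples in \cite{vrana2022noncommutative}.
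\end{example}

\section{A family of spectral points}\label{sec:family}

Our next goal is to construct points with a prescribed threshold. The idea is to cover the vertices with subspace representations, where the contribution of a representation to a vertex is a power of the relative dimension of its subspace.

\begin{definition}
The \emph{profile} of a subspace representation $(W_x)_{x\in V(G)}$ in $\complexes^D$ is the vector $r\in[0,1]^{V(G)}$ with entries $r_x=(\dim W_x)/D$. Let $R(G)$ be the set of all profiles.

For $\alpha\ge 1$, an \emph{$\alpha$-cover} of $G$ is a finite family of pairs $(t_c,r^c)$ with $t_c\ge 0$ and $r^c\in R(G)$ such that
\begin{equation}\label{eq:cover}
\sum_ct_c(r^c_x)^\alpha\ge 1\qquad\text{for all $x\in V(G)$}.
\end{equation}
Its \emph{weight} is $\sum_ct_c$. We define $\pi_\alpha(G)$ as the infimum of the weights of the $\alpha$-covers of $G$.
\end{definition}

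The indicator vector of a clique is a profile (with $D=1$), so $\pi_\alpha\le\cliquecover$. Since the entries of a profile are at most $1$, we have $\pi_\alpha(G)\ge 1$ for nonempty $G$. We will use the following observation twice. If all subspaces of a representation with profile $r$ lie in a subspace of dimension $sD$, then $r=sr'$ for some $r'\in R(G)$. Indeed, if $s>0$ we can use this subspace as the ambient space, and if $s=0$ we can take $r'=0$.

The proof of supermultiplicativity below adapts the argument for the projective rank and the fractional Haemers bound \cite{cubitt2014,bukh2019} (see also \cite{fritz2021}).

\begin{theorem}\label{thm:family}
For every $\alpha\ge 1$, the parameter $\pi_\alpha$ belongs to $\Delta(\graphs)$.
\end{theorem}
\begin{proof}
The values on the graphs with no vertex and with one vertex are $0$ and $1$. If $\varphi$ is a cohomomorphism from $G$ to $H$ and $(W_y)_y$ is a subspace representation of $H$, then $(W_{\varphi(x)})_x$ is one of $G$. Therefore $\alpha$-covers pull back to $\alpha$-covers of the same weight, and $\pi_\alpha$ is monotone. From now on, let $G$ and $H$ be nonempty.

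A representation of $G$ or of $H$ extends to $G\sqcup H$ by zero subspaces. Taking the union of two covers gives $\pi_\alpha(G\sqcup H)\le\pi_\alpha(G)+\pi_\alpha(H)$. For the reverse inequality, let $(t_c,r^c)_c$ be an $\alpha$-cover of $G\sqcup H$. In the $c$th representation, the subspaces assigned to $G$ and to $H$ span two orthogonal subspaces, whose relative dimensions $a_c$ and $b_c$ satisfy $a_c+b_c\le 1$. By the observation above, the restriction of $r^c$ to $G$ is $a_c$ times a profile of $G$. These profiles, with the coefficients $t_ca_c^\alpha$, form an $\alpha$-cover of $G$, and similarly for $H$. Since $\alpha\ge 1$,
\begin{equation}
\pi_\alpha(G)+\pi_\alpha(H)\le\sum_ct_c(a_c^\alpha+b_c^\alpha)\le\sum_ct_c.
\end{equation}

The tensor product of representations of $G$ and $H$ is a representation of $G\boxtimes H$, whose profile is the product of the two profiles. Taking all pairwise products from two covers gives $\pi_\alpha(G\boxtimes H)\le\pi_\alpha(G)\pi_\alpha(H)$.

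Finally, let $(t_c,r^c)_c$ be an $\alpha$-cover of $G\boxtimes H$, coming from representations $(W^c_{(x,y)})_{x,y}$. The subspaces
\begin{equation}
W^c_x=\sum_{y\in V(H)}W^c_{(x,y)}
\end{equation}
form a representation of $G$, whose profile we denote by $s^c$. For fixed $x$, the subspaces $(W^c_{(x,y)})_y$ form a representation of $H$ contained in $W^c_x$. Therefore $y\mapsto r^c_{(x,y)}$ is $s^c_x$ times a profile of $H$. These profiles, with the coefficients $t_c(s^c_x)^\alpha$, form an $\alpha$-cover of $H$, hence
\begin{equation}
\sum_ct_c(s^c_x)^\alpha\ge\pi_\alpha(H)\qquad\text{for all $x\in V(G)$}.
\end{equation}
This says that $(t_c/\pi_\alpha(H),s^c)_c$ is an $\alpha$-cover of $G$, so $\sum_ct_c\ge\pi_\alpha(G)\pi_\alpha(H)$.
\end{proof}

\begin{proposition}\label{prop:familybounds}
Let $G$ be a nonempty graph and $\alpha\ge 1$.
\begin{enumerate}
\item\label{it:upper} $\pi_\alpha(G)\le\projectiverank(G)^\alpha\le\xi(G)^\alpha$.
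\item\label{it:one} $\pi_1(G)=\projectiverank(G)$.
\item\label{it:infinity} $\dfrac{1}{\cliquecover(G)}\le\dfrac{1}{\pi_\alpha(G)}\le\dfrac{1}{\cliquecover(G)}+2^{-\alpha}$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{it:upper}: A representation in $\complexes^D$ by subspaces of dimension at least $d$, with coefficient $(D/d)^\alpha$, is an $\alpha$-cover.

\ref{it:one}: Rational convex combinations of profiles are profiles, as can be seen by taking direct sums of representations with suitable multiplicities. A $1$-cover with rational coefficients and weight $t$ therefore gives a single profile with all entries at least $1/t$, so $\projectiverank(G)\le t$. Since the coefficients of any cover can be rounded up to rationals, $\projectiverank(G)\le\pi_1(G)$. The reverse inequality is \ref{it:upper}.

\ref{it:infinity}: We have already seen the first inequality. Let $(t_c,r^c)_c$ be an $\alpha$-cover of weight $t$. Two subspaces of relative dimension greater than $1/2$ cannot be orthogonal, so $K_c=\{x:r^c_x>1/2\}$ is a clique or is empty. By \eqref{eq:cover}, $\sum_{c:x\in K_c}t_c\ge 1-2^{-\alpha}t$ for every $x$. It follows that $t\ge(1-2^{-\alpha}t)\cliquecover(G)$, i.e., $1/t\le 1/\cliquecover(G)+2^{-\alpha}$.
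\end{proof}

\section{Hadamard graphs}\label{sec:hadamard}

To bound thresholds from below, we need graphs of small orthogonal rank on which a given point is large. For $n$ divisible by $4$, let $\Omega_n$ be the graph on $\{\pm1\}^n$ in which two distinct vertices are adjacent unless they are orthogonal. Then $2\le\xi(\Omega_n)\le n$. These graphs are a standard source of separations between classical and quantum zero-error communication \cite{buhrman1998}.

We first show that a subspace representation of $\Omega_n$ cannot assign large subspaces even to a polynomially small fraction of the vertices. The proof combines the eigenvalues of the orthogonality relation with hypercontractivity, a method used on the sphere by Klartag and Regev \cite{klartag2011}.

\begin{proposition}\label{prop:moments}
For every $\alpha\ge 1$ there is a constant $C_\alpha$ such that, for all $n\ge 4\lceil\alpha\rceil$ divisible by $4$ and all $r\in R(\Omega_n)$, we have $\mean r_x^\alpha\le C_\alpha n^{-\alpha}$.
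\end{proposition}
\begin{proof}
Let $m=\lceil\alpha\rceil$ and $M=\mean r_x^\alpha$. We may assume that $M>0$. Let $P_x$ be the orthogonal projections onto the subspaces of a representation in $\complexes^D$ with profile $r$. We equip $\End(\complexes^D)$ with the inner product $\langle A,B\rangle=\frac{1}{D}\Tr A^*B$, and consider the function $g(x)=r_x^{\alpha-1}P_x$, with $g(x)=0$ when $r_x=0$. It satisfies $\norm{g(x)}^2=r_x^{2\alpha-1}$. Write $w_k=w_k(g)$. Since $\norm{I}=1$ and $r_x\le 1$, we have
\begin{equation}\label{eq:levelzero}
w_0\ge\lvert\langle I,\mean g(x)\rangle\rvert^2=M^2,\qquad\sum_{k=0}^nw_k=\mean r_x^{2\alpha-1}\le M.
\end{equation}

Let $z\in\{\pm1\}^n$ be uniformly distributed on the vectors with coordinate sum $0$, and independent of $x$. The entrywise product $xz$ is orthogonal to $x$, so $P_xP_{xz}=0$. Therefore
\begin{equation}\label{eq:orthogonality}
0=\mean\langle g(x),g(xz)\rangle=\sum_{k=0}^n\lambda_kw_k,\qquad\text{where $\lambda_k=\mean z_1z_2\cdots z_k$}.
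\end{equation}
From $\sum_k\binom{n}{k}\lambda_kt^k=\mean\prod_i(1+tz_i)=(1-t^2)^{n/2}$ we see that $\lambda_k=0$ for odd $k$, and that
\begin{equation}
\lambda_{2j}=(-1)^j\frac{\binom{n/2}{j}}{\binom{n}{2j}}=(-1)^j\prod_{i=0}^{j-1}\frac{2i+1}{n-2i-1}.
\end{equation}
In particular, $\lambda_0=\lambda_n=1$, $\lambda_{n-k}=\lambda_k$, and $\lvert\lambda_{2j}\rvert$ is decreasing for $2j\le n/2$. Consequently, $\lvert\lambda_k\rvert\le 1/(n-1)$ for $0<k<n$, and
\begin{equation}
\lvert\lambda_k\rvert\le\lvert\lambda_{2m}\rvert\le\left(\frac{4m}{n}\right)^m\le\left(\frac{4m}{n}\right)^\alpha\qquad\text{for $2m\le k\le n-2m$}.
\end{equation}

We bound the weights at the remaining levels using \eqref{eq:hypercontractivity} with $p=2\alpha/(2\alpha-1)$. For this choice, $\mean\norm{g(x)}^p=M$ and $p-1=1/(2\alpha-1)$. With $B=(2\alpha-1)^{2m}$ we get
\begin{equation}
\sum_{k<2m}w_k\le BM^{2-1/\alpha}.
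\end{equation}
The function $x\mapsto x_1\cdots x_ng(x)$ has the same pointwise norm as $g$, and its weight at level $k$ is $w_{n-k}$. Thus the same bound holds for $\sum_{k>n-2m}w_k$.

We drop the nonnegative term $\lambda_nw_n$ from \eqref{eq:orthogonality}, and use \eqref{eq:levelzero} to obtain
\begin{equation}
M^2\le w_0\le\sum_{0<k<n}\lvert\lambda_k\rvert w_k\le\frac{2B}{n-1}M^{2-1/\alpha}+\left(\frac{4m}{n}\right)^\alpha M.
\end{equation}
One of the two terms on the right is at least $M^2/2$. Therefore $M\le(4B/(n-1))^\alpha$ or $M\le 2(4m/n)^\alpha$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:classification}
For every $\alpha\ge 1$ we have $\tau(\pi_\alpha)=\alpha$. A subset of the real line is the set of admissible exponents of some point of $\Delta(\graphs)$ if and only if it is empty or equal to $[\alpha,\infty)$ for some $\alpha\ge 1$.
\end{theorem}
\begin{proof}
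By \cref{prop:familybounds}, $\tau(\pi_\alpha)\le\alpha$. Let $(t_c,r^c)_c$ be an $\alpha$-cover of $\Omega_n$. Averaging \eqref{eq:cover} over the vertices and using \cref{prop:moments}, we get $1\le C_\alpha n^{-\alpha}\sum_ct_c$. Thus $\pi_\alpha(\Omega_n)\ge n^\alpha/C_\alpha$. Since $\xi(\Omega_n)\le n$, letting $n\to\infty$ gives $\tau(\pi_\alpha)\ge\alpha$.

By \cref{thm:criterion}, no sets other than the listed ones occur, and $\pi_\alpha$ realizes $[\alpha,\infty)$. The empty set is realized by $\cliquecover$, because $\cliquecover\ge\pi_\alpha$ implies $\tau(\cliquecover)\ge\alpha$ for every $\alpha$.
\end{proof}

The same graphs decide the case of the Haemers bounds. In positive characteristic we use the Frankl--Wilson matrices \cite{frankl1981} and multiply a graph by its complement, as in \cite{alon1998}. Related graphs appear in \cite{briet2013} in the context of entanglement-assisted capacity.

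\begin{theorem}\label{thm:haemers}
Let $\field$ be a field. If $\field$ has characteristic zero, then the set of admissible exponents of $\haemers{\field}$ is $[1,\infty)$. Otherwise $\haemers{\field}$ has no extension to noncommutative graphs.
\end{theorem}
\begin{proof}
Suppose that $\field$ has characteristic zero, and let $G$ be a nonempty graph. The Gram matrix of an orthogonal representation by unit vectors has rank at most $\xi(G)$, has unit diagonal, and vanishes at the pairs $x\not\simeq x'$. These conditions are polynomial equations with integer coefficients, so by the Nullstellensatz they have a solution over a number field, say of degree $d$. We replace each entry by its $d\times d$ rational matrix in the regular representation of this field. The result is a rational block matrix of rank at most $d\,\xi(G)$ that is feasible in the definition of $\haemers{\field}(G)$. Thus $\haemers{\field}\le\xi$, and the threshold is $1$.

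Now let the characteristic be $p>0$, and let $q$ be a power of $p$. Let $B$ be the graph whose vertices are the $(2q-1)$-element subsets of $[4q]$, with $x$ and $x'$ adjacent if $\lvert x\cap x'\rvert=q-1$. Consider the matrix over $\field$ with entries
\begin{equation}
M_{xx'}=\binom{\lvert x\cap x'\rvert}{q-1}.
\end{equation}
By Lucas's theorem, this entry is $1$ if $\lvert x\cap x'\rvert\equiv-1\pmod{q}$, and $0$ otherwise. Hence $M_{xx}=1$, and $M_{xx'}=0$ when $x\not\simeq x'$. Moreover, $M=NN^T$, where $N$ is the inclusion matrix between the vertices and the $(q-1)$-element subsets of $[4q]$. It follows that $\haemers{\field}(B)\le\binom{4q}{q-1}$.

The diagonal is an independent set in $B\boxtimes\overline{B}$, so $\haemers{\field}(B)\haemers{\field}(\overline{B})\ge\binom{4q}{2q-1}$. Two vertices are adjacent in $B$ exactly when their symmetric difference has size $2q$, i.e., when their $\pm1$ indicator vectors are orthogonal. Thus $\overline{B}$ is an induced subgraph of $\Omega_{4q}$, and
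\begin{equation}\label{eq:haemerslarge}
\haemers{\field}(\Omega_{4q})\ge\frac{\binom{4q}{2q-1}}{\binom{4q}{q-1}}=\prod_{i=0}^{q-1}\frac{2q+2+i}{q+i}\ge\left(\frac{3}{2}\right)^q.
\end{equation}
Since $\xi(\Omega_{4q})\le 4q$ and $q$ can be arbitrarily large, $\tau(\haemers{\field})=\infty$. Both claims now follow from \cref{thm:criterion}.
\end{proof}

\begin{remark}
A convex combination of finitely many spectral points, in the sense of \cite{vrana2021probabilistic}, is bounded by their weighted geometric mean, with equality on vertex-transitive graphs such as $\Omega_n$. By \eqref{eq:haemerslarge}, a combination of $\vartheta$, $\projectiverank$, $\cliquecover$, and fractional Haemers bounds has threshold $\infty$ if it gives positive weight to $\cliquecover$ or to a field of positive characteristic. Otherwise it has threshold $1$. Therefore none of the points $\pi_\alpha$ with $\alpha>1$ is such a combination.
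\end{remark}

\section{An explicit extension}\label{sec:explicit}

\Cref{lem:extension} gives no formula for the value of an extension outside $\hybrid$. The known generalizations of the orthogonal rank and of the Haemers bound \cite{stahlke2016,gribling2020} do not provide one either, since these parameters fail to be multiplicative already on graphs. In this section we find a formula for an extension of $\projectiverank$. The dimension of the smallest subspace in a representation will be replaced by an expansion ratio, similar to the one used for rank-nondecreasing operators \cite{gurvits2004}.

\begin{definition}
Let $\K$ be a linear space of maps $\mathcal{H}\to W$ between Hilbert spaces, with $\mathcal{H}\neq 0$. For a subspace $U\subseteq\mathcal{H}$, let $\K|_U$ be the space of restrictions of the elements of $\K$ to $U$. The \emph{expansion} of $\K$ is
\begin{equation}
e(\K)=\min_{0\neq U\subseteq\mathcal{H}}\frac{\dim\K|_U}{\dim U}.
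\end{equation}
A \emph{representation} of a nonzero noncommutative graph $S$ is a space $\K$ of maps $\mathcal{H}_S\to W$ such that $e(\K)>0$ and $K^*K'\in S$ for all $K,K'\in\K$. We define
\begin{equation}
\Pi(S)=\inf\frac{\dim W}{e(\K)},
\end{equation}
where the infimum is over all representations of $S$, and we set $\Pi(0)=0$.
\end{definition}
The space $\complexes I$ is always a representation, which shows that $\Pi(S)\le(\dim\mathcal{H}_S)^2$.

\begin{lemma}\label{lem:expansion}\leavevmode
\begin{enumerate}
\item\label{it:composition} Let $\K$ be a space of maps $\mathcal{H}\to W$, and let $F_i:U\to\mathcal{H}$ be linear maps whose kernels have zero intersection. Then $\dim\sum_i\K F_i\ge e(\K)\dim U$.
\item\label{it:product} For any two spaces of maps, $e(\K_1\otimes\K_2)\ge e(\K_1)e(\K_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:composition}: We use induction on $\dim U$, the case $U=0$ being trivial. Choose $j$ with $F_j\neq 0$, let $U'=\ker F_j$, and consider the map that restricts the elements of $\sum_i\K F_i$ to $U'$. Its image has dimension at least $e(\K)\dim U'$ by the induction hypothesis. Its kernel contains $\K F_j$, which is isomorphic to $\K|_{F_jU}$ and therefore has dimension at least $e(\K)(\dim U-\dim U')$. The claim follows by adding the two bounds.

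\ref{it:product}: For a space $\K$ of maps $\mathcal{H}\to W$, let $\K^\vee$ be its dual space. For a linear functional $\ell$ on $W$, define $M_\ell:\mathcal{H}\to\K^\vee$ by $(M_\ell v)(K)=\ell(Kv)$, and let $\mathcal{M}$ be the space of all $M_\ell$. The subspace $\mathcal{M}U$ spanned by the images of $U$ is the annihilator of $\{K\in\K:K|_U=0\}$, so $\dim\mathcal{M}U=\dim\K|_U$.

We claim that for every vector space $Z$ of finite dimension and every subspace $U\subseteq\mathcal{H}\otimes Z$,
\begin{equation}\label{eq:stableexpansion}
\dim(\mathcal{M}\otimes I)U\ge e(\K)\dim U.
\end{equation}
Choose a complete flag $0=Z_0\subset Z_1\subset\dots\subset Z$. Let $U_j\subseteq\mathcal{H}$ be the image of $U\cap(\mathcal{H}\otimes Z_j)$ in $\mathcal{H}\otimes(Z_j/Z_{j-1})\cong\mathcal{H}$, so that $\sum_j\dim U_j=\dim U$. The corresponding graded piece of $(\mathcal{M}\otimes I)U$ contains $\mathcal{M}U_j$, which has dimension at least $e(\K)\dim U_j$. Summing over $j$ proves \eqref{eq:stableexpansion}.

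The space of maps associated with $\K_1\otimes\K_2$ is $\mathcal{M}_1\otimes\mathcal{M}_2$, and $(\mathcal{M}_1\otimes\mathcal{M}_2)U=(\mathcal{M}_1\otimes I)(I\otimes\mathcal{M}_2)U$. It remains to apply \eqref{eq:stableexpansion} twice.
\end{proof}

The parameter $\Pi$ is monotone with respect to the larger, \emph{entanglement-assisted} preorder \cite{stahlke2016,li2021}. Here $T\le_*S$ means that there are a nonzero Hilbert space $Z$, a positive definite operator $\rho$ on $Z$, and maps $E_i:\mathcal{H}_T\otimes Z\to\mathcal{H}_S$ with $\sum_iE_i^*E_i=I$, such that $\Tr_Z[(I\otimes\rho)E_i^*sE_j]\in T$ for all $s\in S$ and all $i,j$. The case $Z=\complexes$ is the relation $T\le S$.

\begin{theorem}\label{thm:explicit}
The parameter $\Pi$ belongs to $\Hom(\ncgraphs,\nonnegativereals)$, has exponent $2$, and restricts to $\projectiverank$ on graphs. Moreover, $T\le_*S$ implies $\Pi(T)\le\Pi(S)$.
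\end{theorem}
\begin{proof}
All statements are trivial for the zero element, so let $S$ and $T$ be nonzero.

We start with monotonicity. Suppose that $T\le_*S$, and let $\K$ be a representation of $S$ with target $W$. The maps $F_i=E_i(I\otimes\rho^{1/2})$ have no common kernel, and $\Tr_ZF_i^*sF_j\in T$ for $s\in S$. Fix an orthonormal basis $(z_k)_k$ of $Z$. To a map $A:\mathcal{H}_T\otimes Z\to W$ we associate $A^\flat:\mathcal{H}_T\to W\otimes Z$, given by $A^\flat v=\sum_kA(v\otimes z_k)\otimes z_k$. Then $(A^\flat)^*B^\flat=\Tr_ZA^*B$. Let $\K'$ be the span of the maps $(KF_i)^\flat$ with $K\in\K$. The products $K_1^*K_2$ with $K_1,K_2\in\K'$ lie in $T$. For $U\subseteq\mathcal{H}_T$, \cref{lem:expansion} gives
\begin{equation}
\dim\K'|_U=\dim\sum_i\K F_i|_{U\otimes Z}\ge e(\K)\dim U\dim Z.
\end{equation}
Thus $e(\K')\ge e(\K)\dim Z$, while the target has dimension $\dim W\dim Z$. This proves $\Pi(T)\le\Pi(S)$.

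Next we prove additivity. Let $\K$ be a representation of $S\oplus T$ with target $W$. Since $K^*K'$ is block diagonal, the subspaces $\K\mathcal{H}_S$ and $\K\mathcal{H}_T$ of $W$ are orthogonal. The restrictions of $\K$ to $\mathcal{H}_S$ and $\mathcal{H}_T$ are representations of $S$ and $T$ with these targets, and both have expansion at least $e(\K)$. Therefore $\Pi(S)+\Pi(T)\le\Pi(S\oplus T)$.

Conversely, let $\K_1$ and $\K_2$ be representations of $S$ and $T$. Replacing a representation $\K$ by the span of the maps $v\mapsto w\otimes Kv$, where $w\in\complexes^m$ and $K\in\K$, multiplies both the expansion and the dimension of the target by $m$. Expansions are rational, so we may assume that $e(\K_1)=e(\K_2)=e$. Let $\K$ consist of the maps $K_1\oplus K_2$ with $K_1\in\K_1$ and $K_2\in\K_2$. If $U_1$ and $U_2$ are the projections of $U\subseteq\mathcal{H}_S\oplus\mathcal{H}_T$ to the two summands, then
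\begin{equation}
\dim\K|_U=\dim\K_1|_{U_1}+\dim\K_2|_{U_2}\ge e\dim U.
\end{equation}
Thus $\K$ is a representation of $S\oplus T$ with expansion at least $e$, which gives $\Pi(S\oplus T)\le\Pi(S)+\Pi(T)$.

The inequality $\Pi(S\otimes T)\le\Pi(S)\Pi(T)$ follows from \cref{lem:expansion} by taking tensor products of representations. For the reverse inequality, let $\K$ be a representation of $S\otimes T$ with target $W$. Let $\K_S$ be the span of the maps $K(\,\cdot\,\otimes v):\mathcal{H}_S\to W$, where $K\in\K$ and $v\in\mathcal{H}_T$. Contracting the second factor of an element of $S\otimes T$ gives an element of $S$, and $\K_S$ does not vanish on any nonzero vector. So $\K_S$ is a representation of $S$. Let $U\subseteq\mathcal{H}_S$ attain the minimum in $e(\K_S)$, and let $P$ be the orthogonal projection onto $U$. We equip $W'=\K_S|_U$ with the Hilbert--Schmidt inner product, and note that $\dim W'=e(\K_S)\dim U$. For $K\in\K$ define
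\begin{equation}
K^\sharp:\mathcal{H}_T\to W',\qquad K^\sharp v=K(\,\cdot\,\otimes v)|_U.
\end{equation}
Then $(K_1^\sharp)^*K_2^\sharp=\Tr_{\mathcal{H}_S}[(P\otimes I)K_1^*K_2]\in T$. The space $\K_T$ of all $K^\sharp$ satisfies
\begin{equation}
\dim\K_T|_{U'}=\dim\K|_{U\otimes U'}\ge e(\K)\dim U\dim U'
\end{equation}
for every $U'\subseteq\mathcal{H}_T$. It is therefore a representation of $T$ with $e(\K_T)\ge e(\K)\dim U$, and
\begin{equation}
\Pi(S)\Pi(T)\le\frac{\dim W}{e(\K_S)}\cdot\frac{e(\K_S)\dim U}{e(\K)\dim U}=\frac{\dim W}{e(\K)}.
\end{equation}

It remains to evaluate $\Pi$ on graphs and on $\noiseless{d}$. If $\K$ is a representation of a graph $G$, then $W_x=\K\ket{x}$ defines a subspace representation with $\dim W_x\ge e(\K)$, so $\projectiverank(G)\le\Pi(G)$. Conversely, given a subspace representation with $\dim W_x\ge d\ge 1$, let $\K$ be the span of the maps $\ket{w}\bra{x}$ with $w\in W_x$. The products $K^*K'$ lie in the noncommutative graph of $G$. For any subspace $U$, there are $\dim U$ vertices $x$ for which the functionals $\bra{x}$ are linearly independent on $U$, hence $\dim\K|_U\ge d\dim U$. This gives $\Pi(G)\le\projectiverank(G)$. In particular, $\Pi(1)=1$.

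Finally, let $\K$ be a representation of $\noiseless{d}$. The equation $K^*K'=\langle K,K'\rangle I$ defines an inner product on $\K$, and an orthonormal basis consists of isometries with pairwise orthogonal ranges. Thus $\dim W\ge d\dim\K$. Taking $U=\complexes^d$ gives $e(\K)\le(\dim\K)/d$, so $\Pi(\noiseless{d})\ge d^2$. The opposite inequality was noted after the definition.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Simulation assisted by qubits}

The inequality $G\le H\otimes\noiseless{d}$ says that a channel with confusability graph $H$, together with a noiseless quantum channel of dimension $d$, can keep apart with certainty any two inputs that are distinguishable in $G$. \Cref{thm:criterion} shows that the asymptotic version of this problem is determined by the asymptotic spectrum of graphs, with $\tau(f)$ as the value of a qubit.

\begin{corollary}\label{cor:simulation}
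Let $G$ and $H$ be nonempty graphs and $R,C,Q\ge 0$. The following are equivalent:
\begin{enumerate}
\item\label{it:achievable} there is a sublinear sequence $(k_n)_{n\in\naturals}$ such that $G^{\boxtimes\lfloor Rn\rfloor}\le H^{\boxtimes\lfloor Cn\rfloor}\otimes\noiseless{2}^{\otimes(\lfloor Qn\rfloor+k_n)}$ for all $n$;
\item $R\log f(G)\le C\log f(H)+Q\,\tau(f)$ for all $f\in\Delta(\graphs)$ with $\tau(f)<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cref{thm:realrates}, \ref{it:achievable} is equivalent to $\psi(G)^R\le\psi(H)^C\psi(\noiseless{2})^Q$ for all real and tropical monotone homomorphisms $\psi$ on $\ncgraphs$. A nonempty graph lies between two positive integers, so a tropical homomorphism is $1$ on $G$ and on $H$, and the inequality holds automatically. For a real homomorphism with restriction $f$ and exponent $\beta$, the inequality is $R\log f(G)\le C\log f(H)+Q\beta$. By \cref{thm:criterion}, the pairs $(f,\beta)$ that occur are exactly those with $\tau(f)\le\beta<\infty$, and the strongest condition for a given $f$ comes from $\beta=\tau(f)$.
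\end{proof}

\begin{example}
Take $G=\overline{K_2}$ and $C=1$. If each use of a channel with confusability graph $H$ is accompanied by $Q$ noiseless qubits, and a sublinear number of further qubits is free, then the zero-error capacity in bits is
\begin{equation}\label{eq:assistedcapacity}
\inf_{f\in\Delta(\graphs),\,\tau(f)<\infty}\left(\log f(H)+Q\,\tau(f)\right).
\end{equation}
\end{example}

\subsection{Small quantum rates}

Without qubits, the least classical rate that suffices for simulating $G$ is $\log\cliquecover(G)$ \cite{zuiddam2019}. For a single copy of a graph, a small number of qubits can replace exponentially more bits: $\lceil\log n\rceil$ qubits simulate $\Omega_n$, whereas \eqref{eq:haemerslarge} shows that a linear number of bits is necessary for infinitely many $n$. The points $\pi_\alpha$ show that this cannot happen for the powers of a fixed graph.

\begin{corollary}
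Let $G$ be a nonempty graph, $C\ge 0$, and $0<Q\le 1/2$. Suppose that there is a sublinear sequence $(k_n)_{n\in\naturals}$ such that $G^{\boxtimes n}\le\overline{K_2}^{\boxtimes\lfloor Cn\rfloor}\otimes\noiseless{2}^{\otimes(\lfloor Qn\rfloor+k_n)}$ for all $n$. Then
\begin{equation}
C\ge\log\cliquecover(G)-\log(1+Q)-Q\log\frac{\cliquecover(G)}{Q}.
\end{equation}
In particular, with a sublinear number of qubits the least classical rate is still $\log\cliquecover(G)$.
\end{corollary}
\begin{proof}
By \cref{cor:simulation,thm:classification}, we have $C\ge\log\pi_\alpha(G)-\alpha Q$ for every $\alpha\ge 1$. We choose $\alpha=\log(\cliquecover(G)/Q)$, for which \cref{prop:familybounds} gives $\pi_\alpha(G)\ge\cliquecover(G)/(1+Q)$. The last statement follows by letting $Q\to 0$.
\end{proof}

\begin{remark}
We do not know whether the corresponding statement holds for the Shannon capacity. By \eqref{eq:assistedcapacity}, it is equivalent to the assertion that the Shannon capacity of every graph is the infimum of the spectral points with finite threshold.
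\end{remark}

\begin{thebibliography}{99}

\bibitem{alon1998}
N.~Alon.
The Shannon capacity of a union.
\emph{Combinatorica} 18, 1998.

\bibitem{blasiak2013}
A.~Blasiak.
\emph{A graph-theoretic approach to network coding}.
PhD thesis, Cornell University, 2013.

\bibitem{bonami1970}
A.~Bonami.
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Annales de l'Institut Fourier} 20, 1970.

\bibitem{briet2013}
J.~Bri\"et, H.~Buhrman, and D.~Gijswijt.
Violating the Shannon capacity of metric graphs with entanglement.
\emph{Proceedings of the National Academy of Sciences} 110, 2013.

\bibitem{buhrman1998}
H.~Buhrman, R.~Cleve, and A.~Wigderson.
Quantum vs.\ classical communication and computation.
In \emph{Proceedings of the 30th ACM Symposium on Theory of Computing}, 1998.

\bibitem{bukh2019}
B.~Bukh and C.~Cox.
On a fractional version of Haemers' bound.
\emph{IEEE Transactions on Information Theory} 65, 2019.

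\bibitem{cubitt2014}
T.~Cubitt, L.~Man\v{c}inska, D.~E. Roberson, S.~Severini, D.~Stahlke, and A.~Winter.
Bounds on entanglement-assisted source-channel coding via the Lov\'asz $\vartheta$ number and its variants.
\emph{IEEE Transactions on Information Theory} 60, 2014.

\bibitem{duan2013}
R.~Duan, S.~Severini, and A.~Winter.
Zero-error communication via quantum channels, noncommutative graphs, and a quantum Lov\'asz number.
\emph{IEEE Transactions on Information Theory} 59, 2013.

\bibitem{frankl1981}
P.~Frankl and R.~M. Wilson.
Intersection theorems with geometric consequences.
\emph{Combinatorica} 1, 1981.

\bibitem{fritz2021}
T.~Fritz.
A unified construction of semiring-homomorphic graph invariants.
\emph{Journal of Algebraic Combinatorics} 54, 2021.

\bibitem{fritz2023}
T.~Fritz.
Abstract Vergleichsstellens\"atze for preordered semifields and semirings I.
\emph{SIAM Journal on Applied Algebra and Geometry} 7, 2023.

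\bibitem{gribling2020}
S.~Gribling and Y.~Li.
The Haemers bound of noncommutative graphs.
\emph{IEEE Journal on Selected Areas in Information Theory} 1, 2020.

\bibitem{gurvits2004}
L.~Gurvits.
Classical complexity and quantum entanglement.
\emph{Journal of Computer and System Sciences} 69, 2004.

\bibitem{haemers1979}
W.~Haemers.
On some problems of Lov\'asz concerning the Shannon capacity of a graph.
\emph{IEEE Transactions on Information Theory} 25, 1979.

\bibitem{klartag2011}
B.~Klartag and O.~Regev.
Quantum one-way communication can be exponentially stronger than classical communication.
In \emph{Proceedings of the 43rd ACM Symposium on Theory of Computing}, 2011.

\bibitem{li2021}
Y.~Li and J.~Zuiddam.
Quantum asymptotic spectra of graphs and non-commutative graphs, and quantum Shannon capacities.
\emph{IEEE Transactions on Information Theory} 67, 2021.

\bibitem{lovasz1979}
L.~Lov\'asz.
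On the Shannon capacity of a graph.
\emph{IEEE Transactions on Information Theory} 25, 1979.

\bibitem{mancinska2016}
L.~Man\v{c}inska and D.~E. Roberson.
Quantum homomorphisms.
\emph{Journal of Combinatorial Theory, Series B} 118, 2016.

\bibitem{odonnell2014}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{shannon1956}
C.~E. Shannon.
The zero error capacity of a noisy channel.
\emph{IRE Transactions on Information Theory} 2, 1956.

\bibitem{stahlke2016}
D.~Stahlke.
Quantum zero-error source-channel coding and non-commutative graph theory.
\emph{IEEE Transactions on Information Theory} 62, 2016.

\bibitem{strassen1988}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{Journal f\"ur die reine und angewandte Mathematik} 384, 1988.

\bibitem{vrana2021probabilistic}
P.~Vrana.
Probabilistic refinement of the asymptotic spectrum of graphs.
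\emph{Combinatorica} 41, 2021.

\bibitem{vrana2022generalization}
P.~Vrana.
A generalization of Strassen's theorem on preordered semirings.
\emph{Order} 39, 2022.

\bibitem{vrana2022noncommutative}
P.~Vrana.
Noncommutative extensions of parameters in the asymptotic spectrum of graphs.
arXiv preprint, 2022.

\bibitem{vrana2026}
P.~Vrana.
Asymptotic completions of preordered semirings.
arXiv:2609.31021, 2026.

\bibitem{zuiddam2019}
J.~Zuiddam.
The asymptotic spectrum of graphs and the Shannon capacity.
\emph{Combinatorica} 39, 2019.

\end{thebibliography}

\end{document}
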